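\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb{R}}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\J{{\cal J}}
\def\K{{\cal K}}
\def\LL{{\cal L}}
\def\M{{\cal M}}
\def\OO{{\cal O}}
\def\GG{\mathfrak{G}}
\def\ep{\varepsilon}
\def\pa{\partial}
\def\dv{\mathop{\rm div}\nolimits}
\begin{document}

\begin{center}
{\LARGE Non--Extremal Black Holes in Equilibrium\\[0.3cm]
at Arbitrary Positions in Heterotic String Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
We prove that the four--dimensional effective field theory of the toroidally compactified heterotic string admits exact, asymptotically flat equilibria of any number of non--extremal charged black holes, arranged in any prescribed pattern in three--space. The temperatures, or alternatively the masses, can be prescribed as well, provided that the overall size of the pattern is large enough. The horizons are analytic and bifurcate, and the exterior contains no struts, Misner strings, singularities or closed timelike curves. For non--collinear patterns the metric has exactly one Killing vector and is neither static nor axisymmetric. The proof has two parts: a gluing theorem, which needs no spatial symmetry and turns a non--degenerate balance of long--range forces into an exact solution, and a choice of dyonic charges which balances an arbitrary pattern. In the dilaton--axion model without moduli we obtain centred regular polygons and Platonic solids of black holes at a common temperature.
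\end{abstract}

\section{Introduction}

At distances large compared with the string length, a toroidal compactification of the heterotic string is governed by gravity coupled to massless scalars and Abelian vectors. Its black holes act on one another through all of these fields. A basic question is which collections of them can remain at rest without any support.

Herrera--Aguilar \cite{ha} approached interacting black holes in this theory by writing its neutral sector as a double Ernst system, choosing two Kerr potentials, and charging the result with a normalized Harrison transformation. This gives an explicit field with two sources on a common axis. No equilibrium condition is solved there, and the dilaton of the seed diverges where the real part of the second potential vanishes. Related exact solutions with non--extremal horizons, such as the diholes of \cite{et}, are held apart by conical defects.

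Regular equilibria are well known for {\it extremal} holes, with or without supersymmetry \cite{mp}--\cite{tw}. Away from extremality much less is available. Equilibria have recently been excluded in vacuum \cite{hkwx1,hllz} and in the axisymmetric Einstein--Maxwell theory \cite{hkwx2}. They can be supported by external fields \cite{av}, and binaries balanced by self--interacting scalar hair have been found numerically \cite{hr}. In supergravity, bound states at finite temperature appear in the probe approximation \cite{halos}. Black rings on Taub--NUT space describe a non--extremal object balanced against an extremal monopole \cite{ring}. Cremonini, Cveti\v c, Pope and Saha \cite{ccps} observed that the long--range force between two unlike non--extremal holes can vanish.

Here we show that the heterotic theory contains exact regular equilibria of any number $N$ of non--extremal black holes at {\it arbitrary positions} and with {\it arbitrary temperatures}, as soon as the separations are scaled up sufficiently (Theorem 2). To our knowledge, not even one non--collinear equilibrium of non--extremal holes was known in this theory. Such configurations lie outside the reach of the axisymmetric Ernst equations and of soliton methods, which need a second Killing vector. We therefore charge each hole separately and then solve the full field equations for the interaction.

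In Sec. 2 we fix the action and the analytic setting. Sec. 3 describes the charged seeds, their mutual forces and their stationary perturbations. The gluing theorem is proved in Sec. 4, and in Sec. 5 we solve the balance conditions and obtain the configurations announced above. Sec. 6 compares them with earlier solutions and states what remains open.

\section{The effective action and stationary fields}

Take the heterotic effective action in $D$ dimensions with $n$ Abelian vectors, reduce it on a torus to four dimensions, and trade the Kalb--Ramond field for an axion. With $p=D-4$ and $q=p+n$, the Einstein frame action is \cite{sen1}
\begin{equation}
S=\int d^4x\sqrt{-g}\Big[R-\frac{\pa_a\lambda\,\pa^a\bar\lambda}{2\lambda_2^2}
+\frac18{\rm Tr}\,(\pa_a\M\,\pa^a\M^{-1})
-\lambda_2F^T_{ab}\M F^{ab}+\lambda_1F^T_{ab}L\tilde F^{ab}\Big].
\label{action}
\end{equation}
Here $\lambda=\lambda_1+i\lambda_2$ with $\lambda_2>0$, $L={\rm diag}(1_p,-1_q)$, the matrix $\M\in O(p,q)$ is symmetric and positive, and $F$ is a column of $p+q$ closed two--forms. The critical string has $(p,q)=(6,22)$, while the $D=4$ model treated in \cite{ha} has $(p,q)=(0,n)$. The field equations are invariant under $O(p,q)$, under constant rescalings of length, and under the duality rotation
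\begin{equation}
\lambda\to\frac{\lambda\cos\psi-\sin\psi}{\lambda\sin\psi+\cos\psi},\qquad
F\to(\lambda_1\sin\psi+\cos\psi)F+\lambda_2\sin\psi\,L\M\tilde F .
\label{dual}
\end{equation}

We use scalar coordinates $\phi=(\phi_\lambda,\phi_\M)\in\mathbb{C}\times\R^{p\times q}$ defined by
\[
\lambda=i+2\phi_\lambda,\qquad
\M=\exp\left[2\sqrt2\begin{pmatrix}0&\phi_\M\\ \phi_\M^T&0\end{pmatrix}\right],
\]
and write $\Phi=(g,\phi,F)$. Let $\E(\Phi)=(E,E_\phi,E_A)$ be minus the Euler--Lagrange expression of (\ref{action}), so that $E_{ab}=G_{ab}-T_{ab}$. To lowest order about the vacuum $\phi=F=0$,
\begin{equation}
T_{ab}=2\Big(\pa_a\phi\cdot\pa_b\phi-\tfrac12g_{ab}(\pa\phi)^2\Big)
+2\Big(F_{ac}\cdot F_b{}^c-\tfrac14g_{ab}F^2\Big).
\label{stress}
\end{equation}
Gauge and diffeomorphism invariance give the identities
\begin{equation}
\dv_gE_A=0,\qquad\qquad \dv_gE=0\quad\mbox{whenever}\quad E_\phi=E_A=0 .
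\label{bianchi}
\end{equation}

By a {\it regular equilibrium} of $N$ non--extremal black holes we mean a smooth $t$--independent solution on $\R\times\Omega$, where $\Omega$ is $\R^3$ minus $N$ disjoint closed balls, with three properties:
\begin{enumerate}
\item[(a)] $\pa_t$ and $\nabla t$ are timelike throughout $\R\times\Omega$.
\item[(b)] At infinity $g$ differs from the Minkowski metric by $O(|x|^{-1})$, while $\phi=O(|x|^{-1})$ and $F=O(|x|^{-2})$. Each derivative improves the decay by one power.
\item[(c)] At each boundary sphere all fields extend analytically through a bifurcate Killing horizon of $\pa_t$, with positive surface gravity.
\end{enumerate}
This definition excludes struts, Misner strings, naked singularities and closed timelike curves in the exterior.

\subsection{Imaginary time and weighted spaces}

Put $t=i\tau$. A real $t$--independent tensor becomes a $\tau$--independent tensor whose components are real or imaginary according as they have an even or odd number of $\tau$ indices. We call such tensors {\it admissible}. The field equations are holomorphic in the fields, so they hold in one picture exactly when they hold in the other.

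Near a horizon of surface gravity $\kappa$ we give $\tau$ the period $2\pi/\kappa$ and attach the horizon sphere at the origin of a disc with coordinates $z_1+iz_2=\varrho e^{i\kappa\tau}$. We call the resulting region $D^2\times S^2$ a {\it cap}, and smoothness at a horizon means smoothness on its cap. Different caps may have different periods, since nothing depends on $\tau$. Integrals are taken per unit $\tau$, and $\langle\cdot,\cdot\rangle$ is the bilinear $L^2$ pairing. Integration by parts produces no boundary terms at the caps.

Given an asymptotically flat Riemannian background and a positive function $\rho$ comparable to $|x|$ at infinity, let $C^k_\gamma$ be the space of admissible tensors with finite norm
\[
\|u\|_{k,\gamma}=\sup\Big(\sum_{j\le k}\rho^{\gamma+j}|\nabla^ju|+\rho^{\gamma+k+1/2}[\nabla^ku]_{1/2}\Big).
\]
The H\"older seminorm is taken on balls whose radius is a small multiple of $\rho$. We need three standard facts \cite{lm}. In them $P_0$ is a homogeneous second--order elliptic system on $\R^3$ with constant coefficients.
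\begin{enumerate}
\item[(T1)] Let $P_0u=0$ off a finite set $\{x_i\}$, and let $|u|\le C\rho^{-\gamma}$, where $\rho$ is the distance to this set. If $0<\gamma<1$, then $u=0$. If $1<\gamma<2$, then $P_0u=\sum v_i\delta_{x_i}$ with $\sum v_i=0$, and $u=0$ if all $v_i$ vanish. In particular $u=0$ when the set is one point.
\item[(T2)] If $u=o(|x|)$ and $P_0u=O(|x|^{-2-\gamma})$ at infinity, with $\gamma>0$ and $\gamma\neq1$, then $u={\rm const}+O(|x|^{-\min(\gamma,1)})$.
\item[(T3)] Let $P$ be a second--order elliptic operator on admissible tensors, with real symmetric principal symbol and with $P-P_0=O(|x|^{-1})\pa^2+O(|x|^{-2})\pa+O(|x|^{-3})$. Then $P:C^2_\gamma\to C^0_{\gamma+2}$ is Fredholm of index zero for $0<\gamma<1$.
\end{enumerate}
The first two follow from Liouville's theorem and convolution with the fundamental solution of $P_0$, which is homogeneous of degree $-1$. For the third, patch this convolution to an interior parametrix, averaged over the circle on each cap, to get the Fredholm property. On complex tensors the elliptic family $(1-s)P+is\nabla^*\nabla$, $0\le s\le1$, joins $P$ to a multiple of the invertible rough Laplacian, so the index is zero. Admissible tensors are a real form of the complex ones, and the index is the same on them.

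\section{Seed solutions of heterotic string theory}

Our seeds are Sen's static electric black holes \cite{sen2}, which are obtained from the Schwarzschild solution by charging symmetries, followed by the rotation (\ref{dual}). Choose $m>0$, real numbers $\eta_\pm$, and unit vectors $\hat\beta\in\R^p$ and $\hat\alpha\in\R^q$. Put
\[
e_\pm=\frac{(\hat\beta,\pm\hat\alpha)}{\sqrt2},\qquad f=1-\frac{2m}r,\qquad H_\pm=1+\frac{2m\sinh^2\eta_\pm}r .
\]
Before the duality rotation the solution is
\begin{gather}
ds^2=-\frac{f\,dt^2}{\sqrt{H_+H_-}}+\sqrt{H_+H_-}\Big(\frac{dr^2}f+r^2g_S\Big),\qquad
\lambda=i\sqrt{H_+H_-},\nonumber\\
\M e_\pm=\Big(\frac{H_+}{H_-}\Big)^{\pm1}e_\pm,\qquad
F=\sum_\pm\frac{m\sinh\eta_\pm\cosh\eta_\pm}{r^2H_\pm^2}\,e_\pm\,dr\wedge dt .
\label{seed}
\end{gather}
Here $g_S$ is the metric of the unit sphere, and $\M=1$ on the orthogonal complement of $e_\pm$. When $p=0$ we require $\eta_+=-\eta_-$, and $\hat\beta$ drops out. The surface gravity is $\kappa=(4m\cosh\eta_+\cosh\eta_-)^{-1}$. With $r=2m(1+\varrho^2)$, all fields are analytic on the cap.

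We also use isotropic coordinates $y\in\R^3$, defined by $r=|y|(1+m/2|y|)^2$, in which the horizon is $|y|=m/2$. Up to $O(|y|^{-2})$ the metric is $-(1-2M/|y|)dt^2+(1+2M/|y|)dy^2$ and the scalars are $\Sigma/|y|$. The electric and magnetic fields are asymptotically Coulomb fields with charges $Q$ and $P$. Set
\[
\alpha=\tanh(\eta_+-\eta_-)\,\hat\alpha,\qquad \beta=\tanh(\eta_++\eta_-)\,\hat\beta,\qquad
\omega=\sqrt{(1-|\alpha|^2)(1-|\beta|^2)} .
\]
Expanding (\ref{seed}) and applying (\ref{dual}), with a suitable orientation, we find
\begin{gather}
m=\frac{2M\omega}{1+\omega},\qquad
\frac1\kappa=\frac{4M}{1+\omega}\Big(\sqrt{1-|\alpha|^2}+\sqrt{1-|\beta|^2}\Big),
\label{kappa}\\
\Sigma=\frac M{1+\omega}\Big(ie^{-2i\psi}(1-\omega),\ \sqrt2\,\beta\alpha^T\Big),\nonumber\\
Q=\frac{\sqrt2M\cos\psi}{1+\omega}(\beta,\alpha),\qquad
P=\frac{\sqrt2M\sin\psi}{1+\omega}(\beta,-\alpha).
\label{charges}
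\end{gather}
The coefficient of the inverse square attraction between two seeds is
\begin{equation}
k_{ij}=M_iM_j+\Sigma_i\cdot\Sigma_j-Q_i\cdot Q_j-P_i\cdot P_j,
\label{kdef}
\end{equation}
where the dots are real Euclidean products. With $c_{ij}=\cos(\psi_i-\psi_j)$, substitution gives
\begin{equation}
k_{ij}=\frac{2M_iM_j}{(1+\omega_i)(1+\omega_j)}
\Big[(c_{ij}-\alpha_i\cdot\alpha_j)(c_{ij}-\beta_i\cdot\beta_j)
+c_{ij}^2\omega_i\omega_j+(1-c_{ij}^2)(\omega_i+\omega_j)\Big].
\label{k}
\end{equation}
Note that $k_{ii}=m_i^2>0$, whereas $k_{ij}$ can have either sign. Likewise,
\begin{equation}
Q_i\cdot P_j-Q_j\cdot P_i=\frac{2M_iM_j\sin(\psi_j-\psi_i)}{(1+\omega_i)(1+\omega_j)}
(\beta_i\cdot\beta_j-\alpha_i\cdot\alpha_j).
\label{dsz}
\end{equation}

\subsection{Stationary perturbations of a seed}

From now on we work in imaginary time. A perturbation is an admissible triple $u=(h,\sigma,a)$, and $\Phi+u$ means $(g+h,\phi+\sigma,F+da)$. Write $(DX)_{ab}=\nabla_{(a}X_{b)}$. We fix the gauge in the manner of DeTurck \cite{dt}, by adding to $\E$ the term
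\[
\K u=(D\dv h,\ 0,\ d\dv a),
\]
computed with the background metric.

The operator $\LL=\E'(\Phi)+\K$ is elliptic. Indeed, its principal symbol is block diagonal, real and symmetric. The symbol of $\E'$ has exactly the pure gauge directions as its kernel, and the symbol of $\K$ has exactly their orthogonal complement as its kernel. On a seed $\LL$ is formally symmetric, because $\E'$ is then the second variation of the action at a critical point. Its kernel is always understood in $C^2_{3/4}$.

\begin{lemma}
On every seed there are solutions $X_k=\pa/\pa y_k+O(|y|^{-3/4})$, $k=1,2,3$, of $\dv DX=0$. Every admissible solution which is $O(|y|^{1/4})$ is a linear combination of these and $\pa_t$. The $X_k$ generate elements $u_k\in\ker\LL$, and there are compactly supported metric perturbations $o_k$ for which the matrix $\langle o_k,u_l\rangle$ is invertible.
\end{lemma}

\begin{proof}
By (T2), a solution which is $O(|y|^{1/4})$ equals a constant vector plus $O(|y|^{-3/4})$. If the constant is zero, integration by parts applied to the real and imaginary parts gives $DX=0$. A decaying Killing vector vanishes, as one sees by integrating $|\nabla^2X|\le C|y|^{-3}|X|$ inward from infinity. Hence $\dv D$ is injective on $C^2_{3/4}$, and by (T3) it is invertible. Correcting a cut--off translation by means of the inverse gives $X_k$. This proves the first two assertions.

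Put $u_k=(2DX_k,\ X_k\phi,\ i_{X_k}F+d\Lambda_k)$, where $\Lambda_k$ is the decaying solution of $\Delta\Lambda_k=-\dv i_{X_k}F$. This perturbation is pure gauge and satisfies $\K u_k=0$, so $\LL u_k=0$. Finally take $o_k=\chi(|y|)\,y_k\,d\tau^2$, with $\chi\ge0$ a bump function. Then
\[
\langle o_k,u_l\rangle=\int\chi\,y_k\,g_{\tau\tau}^{-2}\,X_l(g_{\tau\tau}).
\]
The function $g_{\tau\tau}$ is radial with positive derivative. If $\chi$ is supported far enough out, this matrix is therefore a positive multiple of a matrix close to the identity.
\end{proof}

We call a seed {\it rigid} if $\ker\LL$ is spanned by the three translation modes $u_k$. By scaling and $O(p)\times O(q)$ invariance, this property depends only on $(\eta_+,\eta_-,\psi)$.

\begin{lemma}
Rigid seeds form an open dense subset of the space of parameters $(\eta_+,\eta_-,\psi)$, and also of the plane $\eta_+=-\eta_-$.
\end{lemma}

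\begin{proof}
Fix $m$ and use $\kappa\tau$ as the angular coordinate. The fields are analytic on the cap, and jointly analytic in the parameters and $1/r$ up to $1/r=0$. Thus $\LL$ is an analytic family of Fredholm operators between fixed spaces. Locally its kernel is isomorphic to that of a finite analytic matrix. On either connected parameter space, $\dim\ker\LL$ consequently takes its minimum on an open dense set. By Lemma 1 this minimum is at least three, so it suffices to show that the Schwarzschild seed $\eta_\pm=0$ is rigid.

For that seed the equations for $h$, $\sigma$ and $a$ decouple, and kernel elements are $O(1/r)$ by (T2). The scalars are harmonic and so vanish. The divergence of the vector equation gives $\Delta\dv a=0$, so $\dv a=0$. Ricci flatness then gives $\nabla^*\nabla a=0$, so $a=0$. The divergence of the metric equation, together with Lemma 1, gives $\dv h=0$. Thus $h$ solves the linearized vacuum equations. We shall show that $h=2DX$ with $X$ smooth and $O(\log r)$; Lemma 1 then finishes the proof.

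The part of $h$ which is odd under $\tau\to-\tau$ has the form $2f\,d\tau\,b$, with $b$ a smooth spatial one--form. It obeys $d(f^{3/2}*_3db)=0$, and integration by parts gives $db=0$. Hence $b=d\Lambda$, and we take $X=\Lambda\pa_\tau$.

The even part is static, and we decompose it into spherical harmonics as in \cite{rw}. An axial mode with $\ell=1$ is generated by an $r$--dependent rotation through an angle $O(1/r)$. For an axial mode with $\ell\ge2$, the Regge--Wheeler gauge leaves only the radial--angular component, and its equation says that $(\ell-1)(\ell+2)$ times this component is zero. A polar mode reads
\[
h=\big(fH_0\,d\tau^2+f^{-1}H_2\,dr^2+r^2Kg_S\big)Y+2h_1\,dr\,dY+r^2h_2\nabla_S^2Y .
\]
Smoothness on the cap means that the coefficients are smooth in $r\ge2m$ and that $H_0=H_2$ at $r=2m$.

For $\ell\ge2$, a smooth bounded vector field, given without integration in terms of $h_1$ and $h_2$, removes these two functions. The static equations then become $H_2=-H_0=H$ and
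\[
(r^2fH')'=\Big[\ell(\ell+1)+\frac{4m^2}{r^2f}\Big]H,\qquad K'=H'+\frac{2m}{r^2f}H .
\]
Since $H$ vanishes at the horizon and at infinity, the maximum principle gives $H=0$. Decay then gives $K=0$.

For $\ell=1$ we may set $h_2=0$. We remove $h_1$ and $K$ by means of the one--form $\xi Y\,dr+(rf\xi-r^2K/2)\,dY$, where
\[
\xi=f^{-2}\int_{2m}^r\frac fr\Big(h_1+\frac{r^2K'}2\Big)dr
\]
is smooth and $O(\log r)$. Vanishing of the linearized spatial scalar curvature now reads $((r-2m)H_2)'+H_2=0$, whose only bounded solution is zero. The lapse perturbation is then harmonic and vanishes at both ends, so $H_0=0$.

For $\ell=0$, put $X=\xi\pa_r$ with $\xi=rK/2$. Birkhoff's theorem and decay give $h=2DX+\dot m\,\pa_mg$ for $r>2m$, with $\dot m$ constant. Therefore
\[
H_2-H_0=\frac{4\dot m-2\xi}{r-2m}+2\xi'+\frac{2\xi}r .
\]
Boundedness forces $\xi(2m)=2\dot m$, and the horizon value of this expression is then $2\dot m/m$. It must vanish. So $\dot m=0$ and $\xi(2m)=0$, and $X$ is smooth.
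\end{proof}

\section{From force balance to exact solutions}

Let $x_1,\dots,x_N\in\R^3$ be distinct points. Let $\GG\subset O(3)$ be a compact group which permutes them; it may be trivial. Attach to each point a seed depending smoothly on a finite--dimensional parameter $\theta$, with equal seeds on each $\GG$--orbit. Let $V$ be the space of $\GG$--equivariant systems of vectors $(v_1,\dots,v_N)$ which satisfy
\[
\sum_iv_i=0,\qquad\sum_ix_i\times v_i=0 .
\]
The long--range forces
\begin{equation}
\F_i(\theta)=\sum_{j\ne i}k_{ij}\frac{x_j-x_i}{|x_j-x_i|^3}
\label{force}
\end{equation}
define a map $\F$ with values in $V$. We collect the Coulomb potentials in
\[
\Psi=(U,\Psi_\Sigma,\Psi_Q,\Psi_P)=\sum_i\frac{(M_i,\Sigma_i,Q_i,P_i)}{|x-x_i|}.
\]

\begin{theorem}
Suppose that at $\theta_0$ all seeds are rigid, $\F(\theta_0)=0$, and $d\F(\theta_0)$ maps onto $V$. Then for every sufficiently small $\ep>0$ there are a value $\theta=\theta_0+O(\ep^{3/4})$ and a regular equilibrium whose $i$th horizon is the sphere $|x-x_i|=\ep m_i/2$, with surface gravity exactly $\kappa_i/\ep$. On compact sets avoiding the $x_i$, its metric, scalars, and electric and magnetic fields are
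\begin{equation}
-(1-2\ep U)dt^2+(1+2\ep U)dx^2,\qquad \ep\Psi_\Sigma,\qquad-\ep\nabla\Psi_Q,\qquad-\ep\nabla\Psi_P,
\label{outer}
\end{equation}
up to errors which are $O(\ep^{7/4})$ with all derivatives. If $Q_i\cdot P_j\ne Q_j\cdot P_i$ at $\theta_0$ for some pair, the solution is not static. If the points are not collinear, every Killing vector is a constant multiple of $\pa_t$.
\end{theorem}

The proof occupies the rest of this section. The strategy of solving modulo a finite--dimensional obstruction and removing it by a balance condition comes from geometric gluing \cite{kap}; see \cite{hintz} for black holes in de Sitter space. The surface integrals by which we measure forces go back to Einstein, Infeld and Hoffmann \cite{eih}.

We restrict $\theta$ to a compact neighbourhood of $\theta_0$ on which the seeds are rigid and the matrices of Lemma 1 are invertible. All estimates are uniform on this set.

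\subsection{The approximate solution and its correction}

Let $\Phi_j$ be the $j$th seed scaled by $\ep$ and centred at $x_j$, so that its isotropic coordinate is $y=(x-x_j)/\ep$. Choose $R_0$ so that the horizon and the supports of the $o_k$ lie in $|y|<R_0$ for every seed. Let $\zeta(y)$ be a smooth radial function, equal to $0$ for $|y|\le R_0$ and to $1$ for $|y|\ge2R_0$.

Define $\Phi_0=(g_0,\phi_0,F_0)$ by adding to the flat vacuum the deviations of all the $\Phi_j$ from it, with the following change near each $x_i$. For $j\ne i$, multiply the metric and scalar deviations of $\Phi_j$ by $\zeta((x-x_i)/\ep)$, and replace $F_j$ by $d(\zeta A_{j})$. Here $A_j$ is the $\tau$--independent local potential of $F_j$ in the radial gauge at $x_i$. Then $F_0$ is closed, $g_0$ is Riemannian, and $\Phi_0=\Phi_i$ for $|x-x_i|\le\ep R_0$. We use the weight
\[
\rho=\min_i|x-x_i|\ge c\,\ep .
\]

Every term of $\E$ contains two derivatives, if $F$ counts as one. In a cut--off zone $\Phi_0$ differs from $\Phi_i$ by $O(\ep)$ on the length scale $\ep$, so $\E(\Phi_0)=O(\ep^{-1})$ there. Outside these zones only products involving different holes survive, since each $\Phi_j$ is a solution. Both contributions are $O(\ep^2\rho^{-3})$, with corresponding bounds on derivatives. Hence
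\begin{equation}
\|\E(\Phi_0)\|_{k,11/4}\le C_k\,\ep^{7/4}.
\label{error}
\end{equation}

Let $\OO$ be the $3N$--dimensional space spanned by the tensors $o_k$ of all the holes. Put $\LL_\ep=\E'(\Phi_0)+\K$. From here on $D$ and $\dv$ without a subscript refer to the background metric.

\begin{lemma}
For small $\ep$ and every $b\in C^0_{11/4}$ there are unique $u\in C^2_{3/4}$ and $o\in\OO$ with $\LL_\ep u=b+o$ and $\langle u,\OO\rangle=0$. They satisfy
\[
\|u\|_{2,3/4}+\|o\|_{0,11/4}\le C\|b\|_{0,11/4},
\]
with $C$ independent of $\ep$.
\end{lemma}

\begin{proof}
By (T3) the problem has index zero, so only the estimate needs proof. If it fails, there is a sequence with $\ep\to0$ and $\theta$ convergent, along which the left side equals $1$ and $\|b\|_{0,11/4}\to0$. We pass to subsequences freely.

Rescale by $\ep$ at the $i$th hole. Then $\ep^{3/4}u$ and $\ep^{11/4}o$ converge locally to fields $u'$ and $o'$ on the seed, with
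\[
\LL u'=o',\qquad u'=O(|y|^{-3/4}),\qquad\langle u',o_k\rangle=0 .
\]
Pairing the equation with the $u_l$ gives $o'=0$ by Lemma 1. Rigidity and the orthogonality conditions then give $u'=0$.

Thus $\|o\|_{0,11/4}\to0$. By the scale--invariant Schauder estimates, $\rho^{3/4}|u|$ stays bounded below at some sequence of points, and by the preceding paragraph $\rho/\ep\to\infty$ at these points. Rescale by the value of $\rho$ there. In the limit we obtain a non--zero solution of the flat operator which is bounded by $C\rho^{-3/4}$. Its domain is $\R^3$ minus one point if that value tends to $0$ or $\infty$, and $\R^3$ minus $N$ points otherwise. This contradicts (T1).
\end{proof}

We now solve
\begin{equation}
\E(\Phi_0+u)+\K u=o\in\OO,\qquad\langle u,\OO\rangle=0 .
\label{reduced}
\end{equation}
Since $\rho\ge c\,\ep$, the remainder ${\cal R}(u)=\E(\Phi_0+u)-\E(\Phi_0)-\E'(\Phi_0)u$ satisfies
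\[
\|{\cal R}(u)-{\cal R}(u')\|_{0,11/4}\le C\ep^{-3/4}\big(\|u\|_{2,3/4}+\|u'\|_{2,3/4}\big)\|u-u'\|_{2,3/4},
\]
as long as both norms in the parenthesis are small compared with $\ep^{3/4}$. By (\ref{error}) and Lemma 3, equation (\ref{reduced}) is a fixed point problem on a ball of radius $C\ep^{7/4}$, with contraction constant $O(\ep)$. It has a unique solution there. Elliptic regularity makes this solution smooth, with
\begin{equation}
|\nabla^ku|\le C_k\,\ep^{7/4}\rho^{-3/4-k}.
\label{ubound}
\end{equation}
In particular $|u|=O(\ep)$ everywhere, and (\ref{outer}) holds. At infinity the flat operator applied to $u$ is $O(|x|^{-7/2})$, so (T2) improves the decay to $u=O(|x|^{-1})$. For fixed $\ep$, uniqueness and the Arzel\`a--Ascoli theorem show that $u$ depends continuously on $\theta$ in $C^2_{\rm loc}$.

The solution is also $\GG$--invariant. Let $A\in\GG$ act by $(\tau,x)\to((\det A)\tau,Ax)$, combined with $F\to(\det A)F$. This map preserves the four--dimensional orientation, so it is a symmetry of the equations. It preserves radial electric and magnetic fields, and hence $\Phi_0$; it also preserves $\OO$. Invariance follows from uniqueness.

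\subsection{Removing the gauge terms}

Write $\Phi=\Phi_0+u$, with metric $g$, and put $W=\dv h$ and $w=\dv a$. The vector component of (\ref{reduced}) and the first identity in (\ref{bianchi}) give $\Delta_gw=0$. Multiply by $\bar w$ and integrate by parts. The real part of $\sqrt g\,g^{ab}$ is positive definite because $|h|=O(\ep)$, so $w=0$. The matter equations therefore hold exactly, and
\begin{equation}
E=o-DW,\qquad\dv_g(o-DW)=0 .
\label{W}
\end{equation}

Fix small disjoint spheres $S_i$ around the $x_i$, independent of $\ep$. Define $\J_i\in\R^3$ by
\[
(\J_i)_k=\oint_{S_i}E_{kl}\,n^l\,dA,
\]
using the flat normal and area element. The system $\J=(\J_i)$ is $\GG$--equivariant. Let $\Pi$ be the orthogonal projection onto $V$.

\begin{lemma}
For small $\ep$, the condition $\Pi\J=0$ implies $W=0$ and $o=0$.
\end{lemma}

\begin{proof}
Let $G^{(1)}$ be the Einstein operator linearized about flat space, and let $Z$ be a Euclidean Killing vector of $\R^3$. For any $\tau$--independent perturbation defined near a sphere,
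\begin{equation}
\oint G^{(1)}_{kl}Z^kn^l\,dA=0 .
\label{lin}
\end{equation}
To see this, extend the perturbation smoothly to the ball and use the linearized Bianchi identity. The terms of $E$ other than $G^{(1)}$ are $O(|x|^{-4})$ at infinity. So, for each fixed $\ep$,
\begin{equation}
\lim_{R\to\infty}\oint_{|x|=R}E_{kl}Z^kn^l\,dA=0 .
\label{inf}
\end{equation}

Suppose the lemma fails along a sequence $\ep\to0$. For given $g$, the relations (\ref{W}), (\ref{inf}) and $\Pi\J=0$ are linear and homogeneous in $(W,o)$. We may therefore normalize
\[
\|W\|_{2,3/2}+\|o\|_{1,5/2}=1,
\]
scaling $E$ and $\J$ accordingly. These norms are finite by (\ref{ubound}).

Rescaling at a hole gives in the limit $\dv(o'-DW')=0$ on the seed, with $W'=O(|y|^{-3/2})$. Pair this equation with $X_l$. The boundary terms vanish, and we obtain $\langle o',DX_l\rangle=0$. Lemma 1 gives first $o'=0$ and then $W'=0$.

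As in Lemma 3, $\rho^{3/2}|W|$ must then stay bounded below at points where $\rho/\ep\to\infty$. The one--point case of (T1), with $\gamma=3/2$, excludes $\rho\to0$ and $\rho\to\infty$ at these points. Hence $W$ converges on $\R^3\setminus\{x_i\}$ to a non--zero field $W_\infty$, and in flat space
\[
-\dv DW_\infty=\sum_iv_i\,\delta_{x_i}.
\]
The four--vectors $v_i$ are the limits of the fluxes of $E$ through the $S_i$. We show that they all vanish.

The current $E(\pa_\tau,\cdot)$ is exactly conserved with respect to $g$, and it is smooth on the compact region inside $S_i$. Its flux is zero, so the $\tau$--component of $v_i$ is zero. The spatial parts form an equivariant system $v$ with $\Pi v=0$.

Outside a fixed large sphere, $g$ differs from the flat metric by $O(\ep|x|^{-3/4})$, and the normalized $E$ is $O(|x|^{-5/2})$, both uniformly and with derivatives. By (\ref{W}) the flat divergence of $E_{kl}Z^k$ is $O(\ep|x|^{-13/4})$ there, and its integral is $O(\ep)$. Together with (\ref{inf}), this shows that the flux of $E_{kl}Z^k$ through the large sphere tends to zero. Therefore $\sum_iv_i\cdot Z(x_i)=0$ for every $Z$, which means $v\in V$. So $v=\Pi v=0$, and (T1) gives $W_\infty=0$, a contradiction.
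\end{proof}

\subsection{The balance condition}

It remains to compute $\J$. The metric $\hat g=e^{-2\ep U}d\tau^2+e^{2\ep U}dx^2$ has spatial Einstein tensor
\[
G_{kl}(\hat g)=-2\ep^2\Big(\pa_kU\pa_lU-\tfrac12\delta_{kl}|\nabla U|^2\Big).
\]
Near $S_i$ we have $g-\hat g=O(\ep^{7/4})$. Using (\ref{stress}) and (\ref{outer}), we obtain
\[
E_{kl}=G^{(1)}_{kl}(g-\hat g)-2\ep^2t_{kl}+O(\ep^{11/4}),\qquad
t_{kl}=(\pa_k\Psi,\pa_l\Psi)-\tfrac12\delta_{kl}(\pa_s\Psi,\pa_s\Psi),
\]
where $(\cdot,\cdot)$ is the indefinite form appearing in (\ref{kdef}).

The first term has no flux, by (\ref{lin}). For the second we use $\pa_lt_{kl}=(\Delta\Psi,\pa_k\Psi)$. The self--field of the $i$th charge contributes nothing by spherical symmetry, and the cross terms give $\oint_{S_i}t_{kl}n^l\,dA=-4\pi(\F_i)_k$. Thus
\begin{equation}
\frac{\Pi\J(\theta)}{8\pi\ep^2}=\F(\theta)+O(\ep^{3/4}).
\label{J}
\end{equation}
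Restrict $\theta$ to a submanifold through $\theta_0$ which $\F$ maps diffeomorphically onto a ball in $V$. The left side of (\ref{J}) is continuous in $\theta$, so Brouwer's theorem gives a zero within $O(\ep^{3/4})$ of $\theta_0$. At this zero, Lemma 4 shows that $\E(\Phi)=0$.

\subsection{Return to real time}

Put $\tau=-it$. Admissibility gives a real solution on $\R\times\Omega$, and property (b) has already been shown. In an orthonormal frame of $g_0$ adapted to $\pa_\tau$, the substitution only multiplies components by powers of $i$. The Lorentzian metric therefore has components ${\rm diag}(-1,1,1,1)+O(\ep)$ in the corresponding frame, uniformly on $\Omega$. This proves (a).

On each cap $\Phi_0$ is analytic, and $u$ solves the analytic elliptic system (\ref{reduced}) with $o=0$. Hence $u$ is analytic \cite{morrey}. Near the horizon sphere we may substitute $z_2=-iz_0$ in its power series. Admissibility says that complex conjugation acts as $z_2\to-z_2$, so the result is real. It is a Lorentzian solution invariant under the boost
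\[
\pa_t=\frac{\kappa_i}\ep\Big(z_1\frac\pa{\pa z_0}+z_0\frac\pa{\pa z_1}\Big).
\]
On the wedge $z_1>|z_0|$ it coincides with the exterior solution, since both are invariant and they agree at $z_0=0$. Thus $z_1=\pm z_0$ is a bifurcate Killing horizon with surface gravity $\kappa_i/\ep$. This proves (c).

If $\pa_t$ were hypersurface orthogonal, the one--forms $g(\pa_t,\cdot)$ and ${\rm Ric}(\pa_t,\cdot)$ would be parallel. For arbitrarily small $\ep$ this is possible only if the leading Poynting vector vanishes at $\theta_0$:
\[
\sum_{i<j}(Q_i\cdot P_j-Q_j\cdot P_i)\,\nabla\frac1{|x-x_i|}\times\nabla\frac1{|x-x_j|}=0 .
\]
Fix $i$ and put $B=\sum_{j\ne i}(Q_i\cdot P_j-Q_j\cdot P_i)/|x-x_j|$. The identity would make $|x-x_i|^{-3}(x-x_i)\times\nabla B$ analytic at $x_i$. Restricting to lines through $x_i$ shows that $(x-x_i)\times\nabla B=0$. Then $B$ is radial, harmonic and regular near $x_i$, hence constant, so all its coefficients vanish. This proves the assertion on staticity.

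Finally, suppose that along a sequence $\ep\to0$ there is a Killing vector independent of $\pa_t$. Subtract a multiple of $\pa_t$ so that its time component vanishes at a fixed point away from the holes, and normalize its one--jet there. By Killing transport and (\ref{outer}), a subsequence converges to a Poincar\'e generator $Z$ which is not a multiple of $\pa_t$. Moreover,
\[
\ep^{-2}R_{abcd}R^{abcd}\to8|\nabla\nabla U|^2\qquad\mbox{in }C^1_{\rm loc},
\]
so $Z$ annihilates the limit. This function blows up exactly on the lines $x=x_i$, and so $Z$ is tangent to each of them. A Poincar\'e generator tangent to three such lines through non--collinear points is a multiple of $\pa_t$. This contradiction completes the proof of Theorem 1.\hfill$\square$

\section{Charged configurations in equilibrium}

We can now state the main result.

\begin{theorem}
Let $p\ge1$ and $q\ge5$, as in the critical heterotic theory. Let $x_1,\dots,x_N$, $N\ge2$, be any distinct points of $\R^3$, and let $\kappa_1,\dots,\kappa_N$ be any positive numbers. For every sufficiently small $\ep$ there is a regular equilibrium of $N$ non--extremal black holes, of the form (\ref{outer}), whose $i$th horizon is a sphere of radius $O(\ep)$ about $x_i$ and has surface gravity exactly $\kappa_i/\ep$. Instead of the $\kappa_i$ one may prescribe the masses $M_i>0$ in (\ref{outer}). The solution is not static. Unless the points are collinear, its only Killing vectors are the multiples of $\pa_t$.
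\end{theorem}

After a rescaling of length, the holes have exactly the temperatures $\kappa_i/2\pi$ and sit at $x_i/\ep$. In particular all temperatures may be equal.

\begin{proof}
{\it Five charge types with no mutual force.} Label the types by $a=0,\dots,4$. Put $\psi_0=0$, and choose distinct $\psi_1,\dots,\psi_4\in(0,\pi/2)$ with $\cos\psi_a\ge7/8$. For a fixed unit vector $\hat\beta$ and a small $\nu>0$, set
\[
\begin{array}{llll}
\beta_a=\sqrt{1-\nu}\,\hat\beta,\quad&|\alpha_a|^2=1-\nu,&\omega_a=\nu&\quad(a=1,\dots,4),\\[2pt]
\beta_0=\hat\beta,&|\alpha_0|^2=1-\nu/4,\quad&\omega_0=0 .&
\end{array}
\]
Type $0$ lies on the extremal boundary of the parameter space, to which (\ref{kappa}) and (\ref{k}) extend continuously. We shall move off this boundary at the end.

By (\ref{k}), for $a\ne b$ the condition $k_{ab}=0$ is equivalent to
\begin{equation}
\alpha_a\cdot\alpha_b=c_{ab}-\frac{c_{ab}^2\omega_a\omega_b+(1-c_{ab}^2)(\omega_a+\omega_b)}{\beta_a\cdot\beta_b-c_{ab}}
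=c_{ab}-(1+c_{ab})(\omega_a+\omega_b)+O(\nu^2).
\label{gram}
\end{equation}
The denominators are positive for small $\nu$. Together with the chosen lengths, (\ref{gram}) prescribes the Gram matrix of the $\alpha_a$. It equals $C+\nu B+O(\nu^2)$, where $C=(c_{ab})$ and
\[
B_{ab}={\rm diag}\big(-\tfrac14,3,3,3,3\big)_{ab}-(1+c_{ab})(s_a+s_b),\qquad s=(0,1,1,1,1).
\]
The matrix $C$ is positive semidefinite, since $c_{ab}=\cos\psi_a\cos\psi_b+\sin\psi_a\sin\psi_b$. Let $z=(z_0,z')\in\ker C$. Then $z_0=-\sum_{a\ge1}z_a\cos\psi_a$, and therefore
\[
|z_0|\le2|z'|,\qquad\Big|\sum_{a\ge0}z_a\Big|\le\tfrac14|z'|,\qquad\Big|\sum_{a\ge1}z_a\Big|\le2|z'| .
\]
It follows that
\[
z^TBz=3|z'|^2-\tfrac14z_0^2-2\Big(\sum_{a\ge0}z_a\Big)\Big(\sum_{a\ge1}z_a\Big)\ge|z'|^2 .
\]
So $B$ is positive definite on $\ker C$, and the prescribed matrix is positive definite for small $\nu$. It is then the Gram matrix of five linearly independent vectors $\alpha_a\in\R^5\subset\R^q$. We fix $\nu$ so small that, in addition, $\beta_1\cdot\beta_2-\alpha_1\cdot\alpha_2=1-c_{12}+O(\nu)$ is non--zero.

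{\it Assigning the types.} Let $d\in\{1,2,3\}$ be the dimension of the affine span of the points, and put the origin in this span. Number the points so that $x_1,\dots,x_{d+1}$ are affinely independent, and call these the anchors. Give them the types $1,\dots,d+1$, and give all other points the type $0$. The masses are either prescribed or determined from the $\kappa_i$ by (\ref{kappa}). In the latter case they are finite for type $0$ too, because $|\alpha_0|<1$. Two holes of type $0$ have $k_{ij}=0$ by (\ref{k}). Thus all $k_{ij}$ with $i\neq j$ vanish, and $\F=0$.

{\it Non--degeneracy.} Let $\GG=O(3-d)$ act on the directions normal to the span, so that $V$ consists of systems of vectors lying in the span. As parameters $\theta$ we take the unit vectors $\hat\alpha_1,\dots,\hat\alpha_N$. They do not affect $M_i$ or $\kappa_i$.

Call a pair of points an edge if it contains an anchor. Linear independence of the five $\alpha_a$ allows us to vary the products $\alpha_i\cdot\alpha_j$ on all edges independently, at fixed lengths: first vary the anchors, and then each remaining vector separately. Since $\beta_i\cdot\beta_j\ne c_{ij}$ on edges, the first--order variations of the $k_{ij}$ on edges are arbitrary. The other $k_{ij}$ stay zero.

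Suppose that $v\in V$ is orthogonal to the image of $d\F$. By (\ref{force}),
\[
(v_i-v_j)\cdot(x_i-x_j)=0\qquad\mbox{on every edge.}
\]
On the simplex of anchors these equations say that $v$ agrees with an infinitesimal Euclidean motion $Z$ of the span. For any other point, $v_i-Z(x_i)$ is orthogonal to the vectors joining $x_i$ to the anchors. These vectors span $\R^d$, so $v_i=Z(x_i)$ for all $i$. But $V$ is orthogonal to all Euclidean motions, and so $v=0$. Hence $d\F$ maps onto $V$.

{\it Leaving extremality.} The map $\F$ and its $\theta$--derivative depend continuously on the remaining parameters $(|\alpha_i|,|\beta_i|,\psi_i)$, up to $|\beta_i|=1$, when either the $M_i$ or the $\kappa_i$ are held fixed. By the implicit function theorem, for all nearby values of these parameters there is a nearby $\theta_0$ at which $\F=0$ and $d\F$ is onto. Lemma 2 allows us to choose these values so that every $|\beta_i|<1$ and every seed is rigid. The pairing (\ref{dsz}) of the first two anchors remains non--zero. Theorem 1 now gives all the assertions.
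\end{proof}

\subsection{The model without moduli}

For $p=0$ the form (\ref{kdef}) has only three positive directions. At four non--coplanar points, $\F=0$ forces all $k_{ij}$ with $i\ne j$ to vanish. This would require four mutually orthogonal charge vectors of positive norm $m_i^2$, which is impossible. The moduli are therefore essential to the mechanism of Theorem 2. Nevertheless, the $D=4$ model of \cite{ha} has non--axisymmetric equilibria of its own, even with a single vector field.

\begin{theorem}
Let $p=0$ and $n\ge1$. Let $x_1,\dots,x_K$ be the vertices of a regular polygon or a Platonic solid, and let $x_0$ be its centre. For all sufficiently small $\ep$ there is a regular equilibrium of $K+1$ non--extremal black holes at these points, all at the same temperature. It is not static, and its only Killing vectors are the multiples of $\pa_t$.
\end{theorem}

\begin{proof}
Put $x_0=0$ and take the circumradius to be $1$. Let $\GG$ be the full symmetry group of the figure in $O(3)$. Then $V$ is one--dimensional and consists of equal radial vectors at the vertices.

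Give all holes the same $M$ and the same $\alpha$, so that $|\alpha|^2=1-\omega^2$ and $\kappa=1/4M$. Give the centre the angle $\psi_0$ and the vertices the angle $\psi_1$. Put $c=\cos(\psi_0-\psi_1)$ and $S=\sum_{j=2}^K|x_1-x_j|^{-1}$. By (\ref{k}) and (\ref{force}), the inward force on a vertex is a positive multiple of
\[
b(\omega,c)=c^2-c+(c+c^2+S)\,\omega^2+2(1-c^2)\,\omega .
\]
This vanishes at
\[
c=\frac12,\qquad\omega=\frac1{3+\sqrt{12+4S}},
\]
where $\pa_\omega b>0$ and $\pa_cb=2\omega(\omega-1)\ne0$. Near this point, both $(\omega,\psi_0)$ and $(\omega,\psi_1)$ are therefore coordinates on the surface $b=0$. By Lemma 2 the surface contains nearby points at which both seeds are rigid. Apply Theorem 1 at such a point, with $\theta=\omega$. The pairing (\ref{dsz}) between the centre and a vertex is non--zero.
\end{proof}

\section{Conclusion and Discussion}

We have shown that heterotic black holes at non--zero temperature can rest in any sufficiently enlarged spatial pattern. Compared with the two coaxial sources of \cite{ha}, the number of holes is arbitrary, each hole receives its own charging transformation, axial symmetry is dropped, and both equilibrium and regularity are proved.

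The freedom of position recalls the Majumdar--Papapetrou solutions \cite{mp} and their supersymmetric relatives \cite{mor}, but its origin is different. There the holes are extremal and can be moved at fixed charges. Here every horizon is bifurcate, and the directions of the charge vectors are adjusted to the positions. The vanishing long--range force of \cite{ccps} and the probe equilibria of \cite{halos} are leading--order statements. Theorem 1 supplies, for our seeds, the step from a leading--order balance to a solution of the full nonlinear equations.

The solutions also show that the exclusion of several non--degenerate horizons in \cite{hkwx1}--\cite{hkwx2} does not extend to the heterotic theory. Nor does the alternative, familiar from vacuum gravity, that a stationary black hole spacetime with non--degenerate horizons is either static or axisymmetric. Our horizons have zero angular velocity, and the twist of $\pa_t$ is sustained by the crossed electric and magnetic fields of different holes.

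The construction has limits. It gives existence at large separation and does not give a closed formula. In Theorem 2 the ratios $m_i/M_i$ are positive but may be small. We have not studied dynamical stability, charge quantization or $\alpha'$ corrections. It would be interesting to know how far these families can be continued towards small separation, and whether any of them is stable.

\begin{thebibliography}{99}
\bibitem{ha} A. Herrera--Aguilar, {\it Charging interacting rotating black holes in heterotic string theory}, arXiv preprint (January 2002).
\bibitem{et} R. Emparan and E. Teo, Nucl. Phys. {\bf B610} (2001) 190.
\bibitem{mp} S.D. Majumdar, Phys. Rev. {\bf 72} (1947) 390; A. Papapetrou, Proc. Roy. Irish Acad. {\bf A51} (1947) 191.
\bibitem{denef} F. Denef, JHEP {\bf 08} (2000) 050, hep-th/0005049.
\bibitem{mor} P. Meessen, T. Ort\'\i n and P.F. Ram\'\i rez, {\it Dyonic black holes at arbitrary locations}, arXiv:1707.03846.
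\bibitem{tw} E. Teo and T. Wan, {\it Multi--centered rotating black holes in Kaluza--Klein theory}, arXiv:2311.17730.
\bibitem{hkwx1} Q. Han, M. Khuri, G. Weinstein and J. Xiong, {\it Kerr black hole uniqueness}, arXiv:2608.23325.
\bibitem{hllz} Y. Huang, J. Li, J. Li and X.-P. Zhu, {\it Nonexistence of smooth stationary vacuum multi--black--hole configurations}, arXiv:2612.44998.
\bibitem{hkwx2} Q. Han, M. Khuri, G. Weinstein and J. Xiong, {\it Electrovacuum black hole uniqueness}, arXiv:2609.11140.
\bibitem{av} M. Astorino and A. Vigan\`o, {\it Binary black hole system at equilibrium}, Phys. Lett. {\bf B820} (2021) 136506.
\bibitem{hr} C. Herdeiro and E. Radu, Phys. Rev. {\bf D107} (2023) 064044; C. Liang, C. Herdeiro and E. Radu, arXiv:2605.20374.
\bibitem{halos} D. Anninos, T. Anous, J. Barandes, F. Denef and B. Gaasbeek, {\it Hot halos and galactic glasses}, arXiv:1108.5821.
\bibitem{ring} J. Camps, R. Emparan, P. Figueras, S. Giusto and A. Saxena, arXiv:0811.2088; Y. Chen and E. Teo, arXiv:1204.3116.
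\bibitem{ccps} S. Cremonini, M. Cveti\v c, C.N. Pope and A. Saha, {\it Long--range forces between non--identical black holes with non--BPS extremal limits}, arXiv:2207.00609.
\bibitem{sen1} A. Sen, {\it Strong--weak coupling duality in four dimensional string theory}, hep-th/9402002, Eqs. (18) and (21). Our $\M$ is the matrix $LML$ of that paper.
\bibitem{lm} R.B. Lockhart and R.C. McOwen, Ann. Scuola Norm. Sup. Pisa {\bf 12} (1985) 409. For H\"older spaces see S.P. Marshall, {\it Deformations of special Lagrangian submanifolds}, D.Phil. thesis, Oxford (2002).
\bibitem{sen2} A. Sen, Nucl. Phys. {\bf B440} (1995) 421, hep-th/9411187.
\bibitem{dt} D. DeTurck, J. Diff. Geom. {\bf 18} (1983) 157. For stationary black holes see A. Adam, S. Kitchen and T. Wiseman, Class. Quantum Grav. {\bf 29} (2012) 165002.
\bibitem{rw} T. Regge and J.A. Wheeler, Phys. Rev. {\bf 108} (1957) 1063; for the static equations see also T. Binnington and E. Poisson, Phys. Rev. {\bf D80} (2009) 084018.
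\bibitem{kap} N. Kapouleas, Ann. Math. {\bf 131} (1990) 239.
\bibitem{hintz} P. Hintz, {\it Black hole gluing in de Sitter space}, Comm. Partial Diff. Eq. {\bf 46} (2021) 1280.
\bibitem{eih} A. Einstein, L. Infeld and B. Hoffmann, Ann. Math. {\bf 39} (1938) 65.
\bibitem{morrey} C.B. Morrey, Amer. J. Math. {\bf 80} (1958) 198.
\end{thebibliography}

\end{document}
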